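\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Vs}{\mathcal{V}_s^{\omega^\ast\!,\mathrm{simple}}}
\newcommand{\Hp}{H^1_{\mathrm{par}}(\Gamma;\Vs)}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\re}{\operatorname{Re}}
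\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rem}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Continued fraction algorithms and cohomology]{Continued fraction algorithms, transfer operators and cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any continued fraction algorithm for a cofinite Fuchsian group with cusps, subject only to Serret's theorem at the cusps. We show that its zeta function is a holomorphic multiple of the Selberg zeta function on $\re s>0$. For all but finitely many $s$ on the critical line, the $1$-eigenfunctions of its transfer operator correspond bijectively to Maass cusp forms. No Markov property is needed. The proof combines an explicit map to parabolic cohomology with the fractal uncertainty principle. For Nakada's $\alpha$-continued fractions, the extra factor has no zeros precisely when $\alpha\geq0.3867\ldots$.
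\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $\Gamma\subset\PSL$ be a cofinite discrete group with cusps. By a \emph{continued fraction algorithm} for $\Gamma$ we mean a map $f$ on a finite union of intervals that is given piecewise by finitely many elements of $\Gamma$, and whose convergents converge (Definition~\ref{def-alg}). It has a transfer operator and a zeta function:
\begin{equation}\label{LZ}
L_{f,s}\psi(x)=\sum_{f(y)=x}f'(y)^{-s}\psi(y),\qquad
Z_f(s)=\prod_{O}\prod_{k\geq0}\bigl(1-N(O)^{-s-k}\bigr).
\end{equation}
Here $O$ runs over the hyperbolic periodic orbits of $f$, and $N(O)$ is the multiplier.

Mayer \cite{Ma} obtained the Selberg zeta function $Z_\Gamma$ of the modular group from the regular continued fraction. Lewis and Zagier \cite{LZ} matched the eigenfunctions of his operator with Maass forms. Bruggeman and M\"uhlenbruch \cite{BM} proved that the nearest integer continued fraction leads to the same eigenspaces, by mapping both to a cohomology group. Other groups and other codings are treated in \cite{MMS,MP,Po,AP}. All this work concerns particular maps with a finite Markov partition, constructed from the geodesic flow. It leaves open whether the spectrum of $\Gamma\backslash\HH$ is a feature of these special maps or of continued fractions in general.

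The answer depends on Serret's theorem, which says that equivalent numbers have expansions with a common tail. For a general algorithm this can fail. Let $\delta_f$ be the Hausdorff dimension of the set where it fails. Let $M^1_s$ be the space of Maass forms recalled in \S\ref{s-coh}. For $\re s=\frac12$, $s\neq\frac12$, it is the space of cusp forms with eigenvalue $s(1-s)$.

\begin{theorem}\label{thm-main}
Let $f$ be a continued fraction algorithm for $\Gamma$ for which Serret's theorem holds at the cusps. Then $\delta_f<1$, and
\[ Z_f(s)=Z_\Gamma(s)\,D_f(s), \]
where $D_f$ is holomorphic on $\re s>0$ and has the following properties.
\begin{enumerate}
\item[i)] If $0<\re s<1$, $s\neq\frac12$ and $D_f(s)\neq0$, then the flux map \eqref{flux} is a bijection
\[ \ker(L_{f,s}-1)\longrightarrow\Hp\;\cong\;M_s^1. \]
\item[ii)] $D_f$ has no zeros in $\re s>\delta_f$.
\item[iii)] There is $\beta>0$ such that $D_f$ has only finitely many zeros in $\re s\geq\frac12-\beta$.
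\end{enumerate}
\end{theorem}

So on the critical line every such algorithm has the Maass cusp forms as its eigenfunctions, up to finitely many values of $s$. Moreover, all but finitely many zeros of $Z_f$ in $\re s\geq\frac12$ lie on that line. Exceptions do occur; see Theorem~\ref{thm-cf}.

We read an eigenfunction as a conserved flow along the orbits of $f$, lifted to the upper half-plane. Its flux through the geodesics between cusps is a cocycle. The flux map is controlled by a second transfer operator $K_s$, which lives on the set where Serret's theorem fails. That set turns out to be built from a porous set, and iii) follows from the fractal uncertainty principle of Bourgain and Dyatlov \cite{BD}.

The comparison of two algorithms by a finite automaton goes back to Raney \cite{Ra}. Panti \cite{Pa} used it to study Serret's theorem for Markov algorithms in $\mathrm{PGL}(2,\mathbb Z)$. Dyatlov and Zworski \cite{DZ} applied the uncertainty principle to the holomorphic transfer operators of Schottky groups. Our operator $K_s$ has discontinuous matrix weights and no Markov partition, so we need a version for functions of bounded variation.

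The hypothesis at the cusps cannot be omitted. An algorithm for $\Gamma(2)$ is also one for the modular group, and it can have infinitely many additional zeros on the critical line. We do not treat cocompact groups, and we do not compute $\beta$. Our results say nothing on the existence of cusp forms for non-arithmetic groups.

\subsection{Continued fractions for Hecke triangle groups}\label{s-ex}
Let $q\geq3$ and $\lambda=2\cos(\pi/q)$. Let $\Gamma$ be generated by $Sx=-1/x$ and $Tx=x+\lambda$. A \emph{rounding rule} assigns to each $y\neq0$ a remainder $\rem y\equiv y\bmod\lambda$. We require that $\sup|\rem y|<1$, that $\rem y$ is $\lambda$-periodic on each of the half-lines $y>0$ and $y<0$, and that $\rem y-y$ is a step function on $(-\lambda,\lambda)$. The map $x\mapsto\rem{-1/x}$ has the transfer operator
\begin{equation}\label{fast}
\cL_s\varphi(x)=\sum_{|y|>1,\ \rem y=x}|y|^{-2s}\varphi(-1/y).
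\end{equation}
We apply it to functions of bounded variation on $[-1,1]$ that are Lipschitz near $0$ on each side. The terms with $\varphi(0^\pm)$ are summed with the Hurwitz zeta function, as usual. With the same convention we put, for $x>0$,
\begin{equation}\label{explicit}
P(x)=\sum_{n\geq1}\frac{\varphi\bigl(\frac{-1}{x+n\lambda}\bigr)}{(x+n\lambda)^{2s}}
+\sum_{n\geq1}\frac{\varphi\bigl(\frac{x}{1+n\lambda x}\bigr)}{(1+n\lambda x)^{2s}}.
\end{equation}
This formula does not involve the rounding rule. A \emph{period function} is the restriction to $(0,\infty)$ of $c_{0,\infty}$ for a cocycle $c\in\Hp$.

\emph{Nakada's rule} \cite{Na}, for $q=3$ and $0<\alpha<1$, is the odd rule with $\rem y\in[\alpha-1,\alpha)$ for $y>0$. Let $\delta(\alpha)$ be the Hausdorff dimension of the set of $x\in[0,1]$ whose orbit under the Gauss map stays in $[\alpha,1]$. Carminati and Tiozzo \cite[\S1]{CT} show that $\delta(\alpha)>0$ if and only if $\alpha<c_F=0.3867499707\ldots$.

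\begin{theorem}\label{thm-cf}
Let $0<\re s<1$, $s\neq\frac12$. Each rounding rule gives an algorithm $f$ to which Theorem~\ref{thm-main} applies. If $D_f(s)\neq0$, then \eqref{explicit} is a bijection from $\ker(\cL_s-1)$ to the space of period functions.
\begin{enumerate}
\item[i)] If the rule is $\lambda$-periodic on all of $\R$, then $\delta_f=0$. So the bijection holds for all these $s$.
\item[ii)] For Nakada's rule $\delta_f=\delta(\alpha)$. If $\alpha\geq c_F$, the bijection holds for all these $s$. If $\alpha<c_F$, then $D_f(\delta(\alpha))=0$, and \eqref{explicit} is not injective at $s=\delta(\alpha)$, provided that $\delta(\alpha)\neq\frac12$.
\end{enumerate}
\end{theorem}

The operator studied in \cite{BM} is the case $q=3$, $\alpha=\frac12$. There \eqref{explicit} gives a bijection in closed form, without separation of singularities. For $\alpha\leq(\sqrt3-1)/2$ the set defining $\delta(\alpha)$ contains all numbers with partial quotients $1$ and $2$. Then $\delta(\alpha)>\frac12$, and $Z_f$ has a zero to the right of the critical line that does not come from the Laplace operator.

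\section{Definitions and results}

Here we fix the definitions and state three results that together imply Theorem~\ref{thm-main}. We assume that $\infty$ is a cusp, and write $\sigma=\re s>0$.

\subsection{Algorithms}
To avoid conventions at end points, we double each $x\in\mathbb P^1_\R$ into $x^-<x^+$. The resulting circularly ordered set $\PP$ is compact. The \emph{arcs} $(a,b)=[a^+,b^-]$ are open and closed, and the locally constant functions are the step functions. A point of $\PP$ is a cusp if it lies over one. By $\HH(a,b)$ we denote the open hyperbolic half-plane with boundary arc $(a,b)$.

\begin{definition}\label{def-alg}
Let $X=\bigsqcup X_i$ be a finite disjoint union of arcs. A \emph{continued fraction algorithm} is a continuous map $f:X\to X$ together with a locally constant map $\gamma:X\to\Gamma$ such that $f(x)=\gamma(x)x$. With $\gamma_n(x)=\gamma(f^{n-1}x)\cdots\gamma(x)$ we require: if $a\neq b$ are cusps, $x\in(a,b)$ and $z\in\HH$, then $\gamma_n(x)^{-1}z\in\HH(a,b)$ for all large $n$.
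\end{definition}

If $x$ is not a cusp, the requirement just says that $\gamma_n(x)^{-1}z\to x$. In \eqref{LZ} we use the periodic orbits of the points $x^+$ that are not cusps.

For $\xi\in\PP$ put
\[ V_\xi=\{(g,i):\ g\in\Gamma,\ g^{-1}\xi\in X_i\}. \]
The map $f$ lifts to $V_\xi$. If $x=g^{-1}\xi\in X_i$ and $f(x)\in X_j$, we set $f(g,i)=(g\gamma(x)^{-1},j)$. We say that \emph{Serret's theorem holds at $\xi$} if any two forward orbits in $V_\xi$ meet. If $\xi$ has trivial stabilizer, this is the usual statement on common tails. If the theorem holds everywhere, we put $\delta_f=0$.

\subsection{Function spaces}
We write $\psi|g(x)=|cx+d|^{-2s}\psi(gx)$ for $g=\mat abcd$. The space $\BV$ consists of the continuous functions on $\PP$ of bounded variation, where at $\infty$ the condition is imposed on $\psi|\mat0{-1}10$. These are the usual functions of bounded variation, modulo changes on countable sets. The norm is the supremum plus the variation.

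The larger space $\cB$ allows singularities at finitely many cusps of $\PP$. If $g\in\PSL$ maps $\infty$ to such a cusp, we require on the corresponding half-line near infinity that
\begin{equation}\label{sing}
\psi|g(x)=c\,|x|^{1-2s}+\psi_0(x),
\end{equation}
where $\psi_0$ has bounded variation and tends to $0$. This does not depend on $g$. The space $\cB$ is stable under $\Gamma$ and under multiplication by step functions. The kernel in Theorem~\ref{thm-main} is taken in $\cB(X)=\bigoplus\cB(X_i)$.

We shall often use the following observation:
\begin{equation}\label{per}
\text{for $s\neq\tfrac12$, a periodic function of the form $cx^{1-2s}+o(1)$ is zero.}
\end{equation}
Indeed, its values along an arithmetic progression are constant, while $x^{1-2s}$ tends to $0$ or has no limit along the progression.

\subsection{Cohomology and Maass forms}\label{s-coh}
Let $0<\sigma<1$ and $s\neq\frac12$. The $\Gamma$-module $\Vs$ consists of the functions that are real-analytic on $\mathbb P^1_\R$ outside a finite set, and are of the form $(\text{smooth})/(x-x_0)$ at each point $x_0$ of that set. At $\infty$ one first applies $\mat0{-1}10$. By \eqref{per}, no non-zero element is fixed by a parabolic element of $\Gamma$. Hence $\Hp$ is the space of families $c_{a,b}\in\Vs$, indexed by pairs of cusps, with
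\[ c_{a,b}+c_{b,d}=c_{a,d},\qquad c_{\gamma^{-1}a,\gamma^{-1}b}=c_{a,b}|\gamma\quad(\gamma\in\Gamma); \]
see \cite[\S4.1]{BM} and \cite{BLZ}.

Let $M^1_s$ be the space of $\Gamma$-invariant Laplace eigenfunctions with eigenvalue $s(1-s)$ that, at each cusp, equal a multiple of $y^{1-s}$ plus an exponentially decreasing function. Bruggeman, Lewis and Zagier \cite[Chapter~4]{BLZ} prove that $M_s^1\cong\Hp$. See \cite[\S2.6]{BM} for the modular group.

\subsection{The flux map}
For $\psi\in\cB(X)$ and $v=(g,i)\in V_\xi$, put $m_v(\xi)=(\psi_i|g^{-1})(\xi)$. We evaluate only at points $\xi$ that are not cusps. The equation $L_{f,s}\psi=\psi$ is equivalent to the conservation law
\begin{equation}\label{cons}
m_v=\sum_{f(u)=v}m_u\qquad(v\in V_\xi).
\end{equation}
Fix $z_0\in\HH$ on no geodesic between two cusps. Put $\varepsilon_{a,b}(v)=1$ if $gz_0\in\HH(a,b)$, and $\varepsilon_{a,b}(v)=0$ otherwise. The \emph{flux} of $\psi$ is
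\begin{equation}\label{flux}
c_{a,b}(\xi)=\sum_{v\in V_\xi}m_v(\xi)\,\bigl(\varepsilon_{a,b}(fv)-\varepsilon_{a,b}(v)\bigr).
\end{equation}
The sum is finite, since a geodesic between cusps meets only finitely many $\Gamma$-translates of a compact set. By \eqref{cons}, the sum does not change if $\varepsilon_{a,b}$ is changed at finitely many $v$. An ideal triangle with cusps as vertices contains only finitely many points of $\Gamma z_0$. So $c$ satisfies the cocycle relations. That its values are in $\Vs$ is part of what we prove.

\subsection{The cutting sequence map}
Choose a locally finite $\Gamma$-invariant tessellation of $\HH$ by ideal polygons with vertices at the cusps. For instance, apply \cite{EP} to a torsion-free normal subgroup of finite index and a $\Gamma$-invariant family of horoballs. The dual graph $\cT$ is a tree. An oriented edge $e$ of $\cT$ crosses a side of a polygon and points into a half-plane $\HH(a,b)$. We put $I_e=(a,b)$, and write $\bar e$ for the reversed edge.

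For $\xi\in\PP$, each vertex has exactly one outgoing edge $e$ with $\xi\in I_e$. So there is a \emph{ray to $\xi$} from each vertex. The space
\[ Y=\Gamma\backslash\{(e,\xi):\xi\in I_e\} \]
is a finite union of arcs. The \emph{cutting sequence map} $\Phi:Y\to Y$ replaces $e$ by the next edge on the ray to $\xi$. For the modular group it is the Farey map.

The stabilizer of a hyperbolic fixed point is cyclic and translates an axis in $\cT$. Hence the hyperbolic periodic orbits of $\Phi$ correspond to the primitive hyperbolic conjugacy classes, and $Z_\Phi=Z_\Gamma$.

\subsection{Results}
In \S\ref{s-ext} we show that every algorithm is equivalent to a finite extension of $\Phi$.

\begin{proposition}\label{prop-ext}
There are finite non-empty sets $F(y)$ and maps $\theta:F(y)\to F(\Phi y)$, both locally constant in $y\in Y$, such that the map $\hat f(y,v)=(\Phi y,\theta v)$ on $\hat X=\{(y,v):v\in F(y)\}$ has the following properties.
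\begin{enumerate}
\item[i)] There is a bijection $\ker(L_{f,s}-1)\to\ker(L_{\hat f,s}-1)$. Followed by summation over the fibres $F(y)$, it gives the restrictions of the fluxes $c_{a,b}$ to the arcs $I_e=(a,b)$.
\item[ii)] $Z_f=Z_{\hat f}$.
\item[iii)] Serret's theorem holds at $\xi$ if and only if, for each $e$ with $\xi\in I_e$, some iterate of $\theta$ is constant on $F(e,\xi)$.
\end{enumerate}
\end{proposition}

The next result is proved in \S\ref{s-per}. For analytic eigenfunctions, statements of this kind are in \cite{BM,BLZ,MP,Po}. We need it without an assumption of analyticity.

\begin{proposition}\label{prop-per}
Let $0<\sigma<1$, $s\neq\frac12$. Restriction to the arcs $I_e$ is a bijection from $\Hp$ to the kernel of $L_{\Phi,s}-1$ in $\cB(Y)$.
\end{proposition}

Summation over the fibres maps $\cB(\hat X)$ onto $\cB(Y)$ and intertwines the transfer operators. Let $\cB^0$ be its kernel, and let $K_s$ be the restriction of $L_{\hat f,s}$ to $\cB^0$. The two propositions and the snake lemma give an exact sequence
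\begin{multline}\label{exact}
0\to\ker(K_s-1)\to\ker(L_{f,s}-1)\\
\xrightarrow{\ \text{flux}\ }\Hp\to\operatorname{coker}(K_s-1).
\end{multline}
It is valid for every algorithm. Theorem~\ref{thm-main} follows from \eqref{exact} and the next theorem, which we prove in \S\ref{s-K}.

\begin{theorem}\label{thm-K}
Suppose that Serret's theorem holds at the cusps. Then $\delta_f<1$, and $D_f=Z_f/Z_\Gamma$ extends holomorphically to $\re s>0$. The operator $K_s-1$ is bijective if $D_f(s)\neq0$, and is not injective if $D_f(s)=0$. Statements ii) and iii) of Theorem~\ref{thm-main} hold.
\end{theorem}

\section{Algorithms as extensions of the cutting sequence map}\label{s-ext}

We first collect some facts on $\Phi$, and then prove Proposition~\ref{prop-ext}.

\subsection{Words}\label{s-words}
Identify each component of $Y$ with $(0,\infty)$ by an element of $\PSL$. The inverse branches of $\Phi$ are called \emph{letters}. They are matrices $\mat abcd$ of determinant $1$ with non-negative entries. A \emph{word} is an admissible product $g=g_1\cdots g_n$ of letters. Its length is $n(g)=n$ and its \emph{cylinder} is $J_g=g(0,\infty)$. Cylinders shrink uniformly to points as $n\to\infty$.

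A letter has \emph{type L} if $b=0$ and \emph{type R} if $c=0$. No letter has both types, since a polygon has at least three sides. Each component is the domain of exactly one letter of each type, and the target of exactly one. A \emph{run} is a non-empty word whose letters all have type L, or all have type R. Runs describe turning around a cusp. Every cusp in $Y$ is eventually mapped to an end point of a component, and the end points are the periodic cusps.

A full turn around a cusp is parabolic. So a run of type L and length $N$ has $c\asymp N$, while $a$ and $d$ lie in a finite set. The images of a compact subset of $(0,\infty)$ under these runs have bounded overlap. Runs of type R behave in the same way, under $x\mapsto1/x$.

For a letter $g$ we have
\begin{equation}\label{expand}
\frac{g(x)}{xg'(x)}=1+2bc+acx+\frac{bd}x>1.
\end{equation}
So $\Phi$ expands the metric $dx/x$, uniformly on compact subsets of $(0,\infty)$.

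A word is \emph{$r$-bounded} if it contains no run of length greater than $r$. Put $\rho(g)=\|g\|^{-2}$. An $r$-bounded word of length greater than $r$ has positive entries. They are comparable to each other, as one sees by splitting off the first and the last $r+1$ letters. Hence for such words, with constants depending on $r$,
\begin{equation}\label{dist}
|J_g|\asymp\rho(g),\qquad \rho(g\tilde g)\asymp\rho(g)\rho(\tilde g),\qquad \rho(g)\ll\kappa^{n(g)}
\end{equation}
for some $\kappa<1$. The second relation holds whenever $g\tilde g$ is $r$-bounded. In the \emph{angular coordinate} $\arctan x$ we have $g'\asymp\rho(g)$, and $\log g'$ has bounded derivative.

\subsection{A monotone position}
For $v=(g,i)$ let $o(v)$ be the polygon containing $gz_0$, regarded as a vertex of $\cT$. Along an orbit, $o(v)$ may move away from $\xi$ for a while. We correct this.

\begin{lemma}\label{lem-p}
There is a map $p$ from the sets $V_\xi$ to the vertices of $\cT$ that is $\Gamma$-equivariant, locally constant in $\xi$, and at bounded distance from $o$, such that $p(fv)$ lies on the ray from $p(v)$ to $\xi$. Along an orbit, $p$ stays constant only for a bounded number of steps.
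\end{lemma}

\begin{proof}
Give the vertices a height that increases by $1$ along each edge pointing to $\xi$. The distance from $o(v)$ to $o(fv)$ is bounded. By convergence, the path through the vertices $o(f^nv)$ crosses every edge on the ray from $o(v)$ to $\xi$. So the height gained in $n$ steps is positive for some $n$. This gain is a locally constant function on the compact space $X$. Hence it is at least $c_1n-c_2$ for all $n$ and $v$, with $c_1>0$.

Let $p(v)$ be the first vertex common to the rays from $o(u)$ to $\xi$, for all $u$ with $f^nu=v$, $0\leq n\leq n_0$. We claim that for large $n_0$ the rays with $n>n_0$ pass through $p(v)$ as well. Such a ray joins the ray from $o(v)$ at a vertex $w$ that is at least as high as $o(v)$ and lies on the path through $o(u),o(fu),\dots,o(v)$. All but the last $n_0$ steps of that path are lower than $o(v)$. So $w$ lies on the last $n_0$ steps, and therefore at or behind $p(v)$. This proves the claim.

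Thus $p(v)$ is the first vertex common to the rays from all ancestors of $v$, and monotonicity follows. Local constancy and bounded distance follow from the description with $n\leq n_0$. The last assertion follows from the gain in height.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-ext}}
For $\xi\in I_e$ put
\[ F(e,\xi)=\{v\in V_\xi:\ e\text{ lies on the segment from $p(v)$ to $p(fv)$}\}. \]
This set is finite and locally constant in $\xi$. Finitely many translates of $X_1$ cover $\PP$, so every vertex is within bounded distance of some $p(v)$. In particular there are $v$ with $p(v)$ behind $e$. The forward orbit of such a $v$ contains exactly one element of $F(e,\xi)$, so this set is not empty. If $e'$ follows $e$ on the ray, we define $\theta v$ as the element of $F(e',\xi)$ in the orbit $v,fv,f^2v,\dots$.

Any two orbits cross a common edge, which gives iii). A periodic orbit of $f$ is the $\Gamma$-class of a two-sided orbit in some $V_\xi$ that is preserved by a non-trivial element of $\Gamma$. Such orbits correspond to two-sided $\theta$-orbits with the same stabilizer. This gives ii).

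For i), we determine the $\hat f$-preimages of $(e',v)$, where $v\in F(e',\xi)$. Let $\Pi$ be the initial vertex of $e'$.
\begin{enumerate}
\item[(a)] If $p(v)\neq\Pi$, the only preimage is $(e,v)$, where $e$ precedes $e'$ on the ray from $p(v)$.
\item[(b)] If $p(v)=\Pi$, the preimages correspond to the ancestors $u$ of $v$ with $p(u)\neq\Pi=p(fu)$.
\end{enumerate}
Given a solution of \eqref{cons}, put $H_{e,v}=m_v$. In case (b), apply \eqref{cons} repeatedly to the ancestors that have position $\Pi$. This ends after a bounded number of steps, and shows that $L_{\hat f,s}H=H$.

Conversely, let $L_{\hat f,s}H=H$. By (a), $H_{e,u}$ does not depend on $e$. For any $v$, let $m_v$ be the sum of the $H_{e,u}$ over the ancestors $u$ of $v$ with $p(u)\neq p(v)=p(fu)$. By (b), $m_v=H_{e,v}$ whenever $v\in F(e,\xi)$, and \eqref{cons} follows. The two constructions are inverse to each other. They involve only finite sums of translates multiplied by step functions, so they respect $\cB$.

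Finally, for $I_e=(a,b)$ we may use $p(v)$ instead of $o(v)$ in the definition of $\varepsilon_{a,b}(v)$. This changes only finitely many values. Then \eqref{flux} becomes $\sum_{v\in F(e,\xi)}m_v$ for $\xi\in I_e$.\qed

\section{Period functions and cohomology}\label{s-per}

In this section we prove Proposition~\ref{prop-per}. The equation $L_{\Phi,s}P=P$ reads $P=\sum P|g$, where the sum is over the letters with the given domain.

\subsection{Regularity}
\begin{lemma}\label{lem-an}
A solution $P\in\cB(Y)$ is real-analytic on each copy of $(0,\infty)$.
\end{lemma}

\begin{proof}
The set of singular points of $P$ is finite, and each of them has a singular preimage under $\Phi$. So they are periodic cusps, that is, end points.

Let $\cG$ be the set of words that are not runs, but become a run or the empty word when the first letter is deleted. Their cylinders lie in a fixed compact set. Let $Y'$ consist of an interval $(1/R,R)$ in each component, with $R$ so large that $Y'$ contains this compact set. Repeated substitution gives
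\[ P=\sum_{g\in\cG,\ n(g)\leq N}P|g\;+\;P|g_{N,\mathrm L}\;+\;P|g_{N,\mathrm R}, \]
where the last two words are the runs of length $N$. By \eqref{sing}, the last two terms are a multiple of $x^{-2s}$ and a constant, up to $o(1)$ in $\BV(Y')$.

Put $e_g=x^{-2s}$ if $g$ ends in a letter of type L, and $e_g=1$ otherwise. Define
\[ \cR P=\sum_{g\in\cG}\bigl(P|g-(P|g)(1)\,e_g\bigr). \]
For $n(g)=N$ we have $(cx+d)^{-2s}=(c+d)^{-2s}e_g(x)(1+O(1/N))$, also after differentiation, and $c+d\asymp N$. So the corresponding term has norm
\[ \ll N^{-2\sigma}\Var(P;gY')+N^{-1-2\sigma}\sup_{Y'}|P|. \]
The intervals $gY'$ have bounded overlap. Hence the series converges in operator norm on $\BV(Y')$ and on the Sobolev space $W^{1,1}(Y')$. It follows that $(1-\cR)P$ is a linear combination of $1$ and $x^{-2s}$ on each component.

Consider $\cM\mu=\sum_{g\in\cG}(g')^s\,g^\ast\mu$ on measures on $Y'$, with the norm $\int x^\sigma\,d|\mu|$. Distinct products of $n$ elements of $\cG$ are distinct words. Those with $y\in gY'$ correspond to distinct returns of the $\Phi$-orbit of $y$ to $Y'$, from the $n$-th return on. By \eqref{expand}, the $j$-th return expands $dx/x$ by at least $\eta^{-j}$, for some $\eta<1$. Therefore $\|\cM^n\|\leq\sum_{j\geq n}\eta^{j\sigma}$, and $\cM$ has spectral radius less than $1$. The singular part of the measure $dP$ is fixed by $\cM$, so it vanishes. Thus $P\in W^{1,1}(Y')$.

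On $W^{1,1}(Y')$ we have $(\cR P)'=\cM(P')$ up to a compact operator. So $1-\cR$ is Fredholm of index $0$ there. In each component take a disk that has real centre, contains $\overline{Y'}$, and is relatively compact in the right half-plane. Let $\cA$ be the space of functions holomorphic on these disks and continuous on their closures. Each $g\in\cG$ maps the right half-plane into the disk with diameter $J_g$. For $P\in\cA$ the terms of $\cR P$ are $O(N^{-1-2\sigma}\|P\|)$, locally uniformly on the right half-plane. Hence $\cR$ is compact on $\cA$, and $1-\cR$ has index $0$ on $\cA$ too.

As $\cA$ is dense in $W^{1,1}(Y')$, the inclusion is injective on the kernels of $1-\cR$ and surjective on the cokernels. The indices agree, so it is bijective on both. Therefore $(1-\cR)P\in\cA$ implies $P\in\cA$. Finally, $R$ can be arbitrarily large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-per}}
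The cocycle relation around a polygon shows that the restrictions of a cocycle satisfy $L_{\Phi,s}P=P$. They determine the cocycle. To see that $P\in\cB(Y)$, we must exclude poles that are not cusps. As above, $\Phi$ permutes the finite set of poles. Following the residue around a periodic orbit with multiplier $N$ gives $N^{1-s}=1$. Since $\sigma<1$, this forces $N=1$, so the orbit consists of cusps.

Conversely, a solution $P\in\cB(Y)$ gives an equivariant family of functions $P_e$ on the arcs $I_e$. Put $c_e=P_e$ on $I_e$ and $c_e=-P_{\bar e}$ on $I_{\bar e}$. The equation says that the $c_e$ add up to zero around each polygon. So summation along paths of sides defines a cocycle on the cusps. By Lemma~\ref{lem-an}, $c_e$ is analytic except at the end points of $I_e$.

Conjugate such an end point to $\infty$, and let the translation $T$ generate its stabilizer. Then $\phi=c_e|(1-T)$ is a sum of terms $c_{e'}$ for sides not ending at $\infty$. So $\phi$ is analytic at $\infty$. We use the one-sided averages
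\[ \sum_{n\geq0}\phi|T^n\qquad\text{and}\qquad-\sum_{n<0}\phi|T^n, \]
regularized with the Hurwitz zeta function. They solve $u|(1-T)=\phi$ near $+\infty$ and $-\infty$, respectively. They have the same expansion $|x|^{-2s}\sum_{m\geq-1}C_mx^{-m}$, and together they form a function with a simple singularity at $\infty$; see \cite[\S3.1]{BM} and \cite[Chapter~3]{BLZ}. By \eqref{sing} and \eqref{per}, $c_e$ coincides with them near $\pm\infty$. Thus $c_e\in\Vs$.\qed

\section{The correction factor}\label{s-K}

We now prove Theorem~\ref{thm-K}. We assume that Serret's theorem holds at the cusps, and write $\delta=\delta_f$.

\subsection{Live words}
Let $Y_n$ be the set of $y\in Y$ for which $\theta^n$ is not constant on $F(y)$. These sets are open and closed, they decrease with $n$, and $\Phi(Y_n)\subset Y_{n-1}$. Put $\Lambda=\bigcap Y_n$. By Proposition~\ref{prop-ext}~iii), Serret's theorem fails exactly on a countable union of M\"obius images of the components of $\Lambda$. So $\dim_H\Lambda=\delta$, and $\Lambda$ contains no cusps.

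Call a word $g$ \emph{live} if $J_g$ meets $Y_{n(g)}$. Subwords of live words are live. Some $Y_n$ avoids a neighborhood of the end points. So we can fix $r$ such that no run of length $r$ is live. In particular, live words are $r$-bounded.

Number the fibres in a locally constant way, so that elements of $\cB^0$ become vector-valued functions. Then
\begin{equation}\label{Kn}
K_s^nk=\sum_{n(g)=n}W_g\cdot(k|g).
\end{equation}
Here $W_g(x)$ is the matrix of the push-forward by $\theta^n$ on the vectors on $F(gx)$ with sum zero, extended by zero on the orthogonal complement. The matrices $W_g$ are uniformly bounded, and vanish unless $g$ is live. They are step functions of $x$. Their jumps lie in a set of $O(n)$ points that depends only on $n$, namely the first $n$ images of the finitely many discontinuities of $F$ and $\theta$.

A compact set is \emph{porous} if, for some $\nu>0$, each interval $I$ with $|I|\leq1$ contains an interval of length $\nu|I|$ that misses the set. Porous sets have upper box dimension less than $1$. Let $\cC\supset\Lambda$ be the set of points of $Y$ all of whose cylinders belong to $r$-bounded words. It is compact and avoids the end points.

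\begin{lemma}\label{lem-live}
The set $\cC$ is porous, and meets the cylinder of each $r$-bounded word. For $t>\delta$, the sum of $\rho(g)^t$ over the live words of length $n$ decreases exponentially in $n$.
\end{lemma}

\begin{proof}
An $r$-bounded word can be continued by letters of alternating types, so its cylinder meets $\cC$. Let $I$ be a small interval whose middle third meets $\cC$. By \eqref{dist}, $I$ contains the cylinder of an $r$-bounded word with length $\asymp|I|$. Appending a run of length $r+1$ gives a cylinder of comparable length that misses $\cC$. So $\cC$ is porous, and $\delta<1$.

The points of $\cC\cap J_g$ are at distance $\gg\rho(g)$ from the ends of $J_g$, since $\Phi^{n(g)}$ maps them into $\cC$. So each small set $U$ meeting $\Lambda$ lies in a cylinder of length $\asymp|U|$. An iterate of $\Phi$ then maps $U\cap\Lambda$ into $\Lambda$ and expands distances by a factor $\gg|U|^{-1}$. For a compact set with this property, the upper box dimension equals the Hausdorff dimension \cite[Theorem~3.1]{Fa}. Hence the sum $S_m$ of $\rho(g)^t$, over the words of length $m$ whose cylinder meets $\Lambda$, tends to $0$ as $m\to\infty$.

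Given $m$, compactness provides an $M$ such that each cylinder of a word of length $m$ that meets $Y_M$ also meets $\Lambda$. Cut a live word of length $n$ into blocks of length $m$. All but a bounded number of the blocks then occur in $S_m$. By \eqref{dist}, the sum in question is $O_m\bigl((CS_m)^{n/m}\bigr)$, with $C$ independent of $m$. It remains to choose $m$ with $CS_m<1$.
\end{proof}

\subsection{The determinant}
Let $\chi$ be the indicator function of the complement of the cylinders of the runs of length $r$. Then $\chi=1$ on $Y_r$. Put $\BV^0=\cB^0\cap\BV(\hat X)$.

\begin{lemma}\label{lem-nil}
The operators $K_s-1$ on $\cB^0$, $K_s-1$ on $\BV^0$, and $K_s\chi-1$ on $\BV^0$ have isomorphic kernels and isomorphic cokernels.
\end{lemma}

\begin{proof}
Let $\cN$ consist of the $k\in\cB^0$ for which there is an $n$ such that $\theta^n$ pushes $k(y)$ forward to $0$ for all $y$. Both $K_s$ and $K_s\chi$ preserve $\cN$ and are locally nilpotent on it. So subtracting $1$ gives bijections of $\cN$ and of $\cN\cap\BV^0$.

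Each cusp has a neighborhood that misses some $Y_n$. Hence $\cB^0=\BV^0+\cN$. Moreover, $(1-\chi)\cB^0\subset\cN$. So all three operators induce the same operator on $\cB^0/\cN=\BV^0/(\cN\cap\BV^0)$.
\end{proof}

We use the theorem of Baladi and Keller \cite{BK}; see also \cite[Chapter~3]{Ba}. Take a piecewise monotone interval map $\tau$ with a generating partition, and a piecewise continuous weight $w$ of bounded variation. Let $w_n$ be the product of $w$ along $n$ steps, and $\Theta=\lim\|w_n\|_\infty^{1/n}$. Then the transfer operator on $\BV$ has essential spectral radius at most $\Theta$. The function
\[ \exp\Bigl(-\sum_{n\geq1}\frac{z^n}n\sum_{\tau^ny=y}w_n(y)\Bigr) \]
extends holomorphically to $|z|<1/\Theta$. Its zeros there are the inverse eigenvalues, with their algebraic multiplicities. Conventions at end points affect finitely many periodic orbits, whose factors have no zeros in this disk.

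Apply this to $\Phi$ and to $\hat f$, in the angular coordinate, with the weight $\chi\cdot(\Phi')^{-s}$. Only $r$-bounded words contribute, so $\Theta\leq\kappa^\sigma<1$. The operator $L_{\hat f,s}\chi$ has the restriction $K_s\chi$ to $\BV^0$ and the quotient $L_{\Phi,s}\chi$. So the multiplicities add. Hence the quotient $d(z,s)$ of the two functions is holomorphic in $|z|<\kappa^{-\sigma}$. The operator $K_s\chi-1$ is bijective on $\BV^0$ if $d(1,s)\neq0$, and is not injective otherwise.

For small $z$ we have
\begin{equation}\label{logd}
\log d(z,s)=-\sum_{n\geq1}\frac{z^n}n\sum_{\Phi^ny=y}\bigl(\#\mathrm{Fix}(\theta^n|F(y))-1\bigr)\,(\Phi^n)'(y)^{-s}.
\end{equation}
We could drop $\chi$ here. Indeed, if $y\notin\Lambda$, a power of $\theta^n$ is constant on $F(y)$, and there is exactly one fixed point.

The series \eqref{logd} is holomorphic in $(z,s)$ for small $z$. By Hartogs' lemma, $d$ is jointly holomorphic on $|z|<\kappa^{-\sigma}$. By Lemma~\ref{lem-live}, the series converges at $z=1$ if $\sigma>\delta$. A comparison with \eqref{LZ} for $\sigma>1$ gives
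\[ D_f(s)=\frac{Z_{\hat f}(s)}{Z_\Phi(s)}=\prod_{k\geq0}d(1,s+k). \]
The product is holomorphic on $\re s>0$, and the factors with $k\geq1$ have no zeros. Together with Lemma~\ref{lem-nil}, this proves all of Theorem~\ref{thm-K} except statement iii).

\subsection{High frequencies}
Let $g$ be a long $r$-bounded word with a given domain. The interval $g^{-1}(-\infty,0)=(-d/c,-b/a)$ has length $\asymp\rho(g)$. It is a cylinder for the reversed sequence of edges, which is again $r$-bounded. So it meets a compact porous set $\cC'\subset(-\infty,0)$, a M\"obius image of a component of $\cC$.

We use the fractal uncertainty principle \cite[Proposition~4.3]{BD}, in the form for porous sets given in \cite[\S2.5]{Dy}. Write $\cC(\epsilon)$ for the $\epsilon$-neighborhood. There is $\beta_0>0$ such that, for fixed $C$ and smooth $b$, the integral operator
\begin{equation}\label{fup}
L^2\bigl(\cC'(Ch)\bigr)\to L^2\bigl(\cC(Ch)\bigr)\quad\text{with kernel}\quad b(x,y)(x-y)^{\pm2i/h}
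\end{equation}
has norm $O(h^{1/2+\beta_0})$ as $h\downarrow0$. Expanding $b$ in a Fourier series shows that the bound is uniform for $b$ bounded in $C^3$. Put $\ell=\log(1/h)$.

\begin{lemma}\label{lem-fup}
Let $(x_j)$ and $(y_m)$ be finite sequences in $\cC(Ch)$ and $\cC'(Ch)$, each with $O(1)$ terms in any interval of length $h$. Let each sequence $j\mapsto A_m(j)$ have supremum plus variation at most $\alpha_m$. Then, for $b$ bounded in $C^5$,
\[ \Bigl(\sum_j\Bigl|\sum_mb(x_j,y_m)(x_j-y_m)^{\pm2i/h}A_m(j)\Bigr|^2\Bigr)^{1/2}\ll h^{\beta_0-1/2}\,\ell\,\Bigl(\sum_m\alpha_m^2\Bigr)^{1/2}. \]
\end{lemma}

\begin{proof}
Let $G(x,y)$ be the kernel in \eqref{fup}, and let $M$ be the matrix $G(x_j,y_m)$. Apply the identity
\[ u(x_0)=\frac1h\int_{x_0}^{x_0+h}\bigl(u(x)+(x-x_0-h)u'(x)\bigr)\,dx \]
in both variables. The kernels $h\partial_xG$, $h\partial_yG$ and $h^2\partial_x\partial_yG$ are again of the form \eqref{fup}. So the bilinear form of $M$ is $h^{-2}$ times a sum of four such integral forms. The test functions that occur have $L^2$-norm $O(h^{1/2})$ times the norm of the coefficient vector. Hence $\|M\|\ll h^{\beta_0-1/2}$.

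We now use the Rademacher--Menshov decomposition. Divide the range of $j$ dyadically, in $O(\ell)$ levels. For a block $Q$ with parent $Q^\ast$, put $c_{m,Q}=A_m(\min Q)-A_m(\min Q^\ast)$. For the top block omit the second term. Then $A_m=\sum_Qc_{m,Q}1_Q$, and on each level $\sum_Q|c_{m,Q}|\leq\alpha_m$. The blocks of one level are disjoint. So that level contributes a vector of squared norm at most $\|M\|^2\sum_{m,Q}|c_{m,Q}|^2\leq\|M\|^2\sum_m\alpha_m^2$.
\end{proof}

Decrease $\beta_0$ so that $\beta_0<\frac12$ and $\cC$ has upper box dimension less than $1-2\beta_0$.

\begin{proposition}\label{prop-high}
If $\frac12-\frac12\beta_0\leq\sigma\leq1$ and $|\im s|$ is large, then $K_s-1$ is injective on $\BV^0$.
\end{proposition}

\begin{proof}
Let $K_sk=k$ and $h=1/|\im s|$. Let $\cW$ be the set of live words $g$ with $\rho(g)\leq h$ all of whose proper suffixes have $\rho>h$. Substituting the equation into itself adds letters on the left. We stop when $\rho\leq h$, and obtain
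\begin{equation}\label{stop}
k(x)=\sum_{g\in\cW}c_g^{-2s}(x-y_g)^{-2s}A_g(x),\qquad A_g=W_g\cdot(k\circ g).
\end{equation}
Here $c_g$ is the lower left entry of $g$, $y_g=g^{-1}\infty$, and only the words with the appropriate domain occur.

For $g\in\cW$ we have $\rho(g)\asymp c_g^{-2}\asymp h$ and $n(g)\ll\ell$. Two cylinders are nested or disjoint. By \eqref{dist}, nested cylinders from $\cW$ belong to words whose lengths differ by $O(1)$. So the $J_g$ have bounded overlap. The same holds for the intervals $g^{-1}(-\infty,0)$. Hence $\#\cW\ll h^{2\beta_0-1}$, and the points $y_g$ satisfy the hypothesis of Lemma~\ref{lem-fup}.

Put $a_g=\|k\|_{\BV(J_g)}$ and $\|a\|^2=\sum_{g\in\cW}a_g^2$. The supremum plus the variation of $A_g$ on $(0,\infty)$ is $O(\ell a_g)$. Let $J$ run through the cylinders of the words in $\cW$, and choose $x_J\in J$. On $J$ write $k=u_J+r_J$, where $u_J$ is the sum \eqref{stop} with $A_g(x)$ replaced by $A_g(x_J)$.

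Since $|s|h\ll1$, the function $c_g^{-2s}(x-y_g)^{-2s}$ has norm $O(h^\sigma)$ in $\BV(J)$. So $\|r_J\|_{\BV(J)}\ll h^\sigma\sum_g\Var(A_g;J)$. By bounded overlap and the Cauchy--Schwarz inequality,
\[ \sum_J\|r_J\|_{\BV(J)}\ll h^\sigma\ell\sum_ga_g\ll h^{\sigma+\beta_0-1/2}\,\ell\,\|a\|. \]

The function $u_J$ is smooth. So $\|u_J\|_{\BV(J)}\ll|u_J(x_J')|+h|u_J'(x_J'')|$ for suitable points $x'_J$ and $x''_J$ in the closure of $J$. In each component of $Y$, order the $J$ according to $x_J$. Apply Lemma~\ref{lem-fup} to each coordinate of these two terms. The amplitudes are $(x-y)^{-2\sigma}$ and $sh(x-y)^{-2\sigma-1}$, the sequences are $c_g^{-2s}A_g(x_J)$, and $\alpha_g\ll h^\sigma\ell a_g$. We obtain
\[ \Bigl(\sum_J\|u_J\|_{\BV(J)}^2\Bigr)^{1/2}\ll h^{\sigma+\beta_0-1/2}\,\ell^2\,\|a\|. \]
The two estimates give $\|a\|\ll h^{\beta_0/2}\ell^2\|a\|$. For small $h$ this forces $a=0$, and then $k=0$ by \eqref{stop}.
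\end{proof}

So the zeros of $D_f$ in $\re s\geq\frac12-\frac12\beta_0$ lie in a compact subset of $\re s>0$, and are finite in number. This completes the proofs of Theorems~\ref{thm-K} and~\ref{thm-main}.

\section{Continued fractions for Hecke triangle groups}

In this last section we prove Theorem~\ref{thm-cf}. To pass between a finite-term operator and the operator \eqref{fast}, we need one more fact on regularity.

\subsection{Eigenfunctions near cusps}
\begin{lemma}\label{lem-lip}
Let $f$ be as in Theorem~\ref{thm-main}, and $0<\sigma<1$, $s\neq\frac12$. Let $\psi\in\ker(L_{f,s}-1)$. Then $\psi$ is Lipschitz near each finite cusp in $X$ that is not periodic.
\end{lemma}

\begin{proof}
Call a function \emph{tame} if it is piecewise smooth apart from simple poles. Let $H$ correspond to $\psi$ under Proposition~\ref{prop-ext}. Its fibre sum is tame by Proposition~\ref{prop-per}. Lift this sum to a tame function $H_0$ on $\hat X$. Then $k=H-H_0\in\cB^0$ satisfies $k=K_sk+\eta$, with $\eta\in\cB^0$ tame.

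For large $n$, the functions $k_1=K_s^nk$ and $\eta_1=K_s^n\eta$ are in $\BV^0$, since $\cB^0=\BV^0+\cN$. Moreover, $k-k_1$ is tame, $\eta_1$ is piecewise smooth, and $k_1=K_sk_1+\eta_1$. Differentiate this equation in the angular coordinate, and iterate. By \eqref{dist} the remainder tends to $0$, and we get
\[ dk_1=\sum_gW_g(x^+)\,(g')^s\,g^\ast\nu. \]
The sum is over the live words and the empty word. The measure $\nu$ consists of a bounded density and finitely many atoms.

The density contributes a bounded density, because $\sum\rho(g)^{1+\sigma}<\infty$. An atom at $x$ is carried along the orbit of $x^+$. It disappears after finitely many steps, unless that orbit lies in $\Lambda$. As $\Lambda$ is compact and contains no cusps, $k_1$ is Lipschitz near each cusp of $\hat X$.

So near each cusp, $\psi$ is the sum of a tame function and a Lipschitz function. As in the proof of Lemma~\ref{lem-an}, its singular points are periodic.
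\end{proof}

\subsection{Rounding rules}
Given a rounding rule, let $X=(-\infty,0)\sqcup(0,\infty)$ and
\[ f(y)=y\mp\lambda\quad\text{if }\pm y>\lambda,\qquad f(y)=-1/\rem y\quad\text{if }|y|<\lambda. \]
We call these steps translations and inversions. The hyperbolic periodic orbits of $f$ correspond to those of $x\mapsto\rem{-1/x}$, with the same multipliers. Inversions have derivative greater than $1$, so $\pm\infty$ are the only periodic cusps.

We use the tessellation by the translates of the ideal $q$-gon with vertices $(TS)^j\infty$. The group $\Gamma$ is transitive on the oriented sides, so $Y=(0,\infty)$. To $v=(g,i)\in V_\xi$ we attach the side $g(0,\infty)$, and its end point $g\infty$, which we call the \emph{pivot}. Let $p(v)$ be the polygon adjacent to this side in the direction of $\xi$. We call its last side in the direction of $\xi$ the \emph{exit}.

If the pivot is an end point of the exit, the step is a translation. It keeps the pivot and moves $p$ across the exit. Otherwise the step is an inversion, with $\rem y=y$ or $\rem y=y\mp\lambda$. It keeps $p$ and moves the pivot to a neighboring vertex of the polygon. Inversions expand, so they cannot form a cycle. Hence at most $2q$ of them occur in succession.

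It follows that $f$ is an algorithm, and that $p$ has the properties in Lemma~\ref{lem-p}. We use this $p$. Each fibre $F(x)$ then has two elements, one for each end point of the side that is crossed. They correspond to $y=x+\lambda$ and $y=Sx-\lambda$, with images $x$ and $Sx$. So the $W_g$ are scalars, with values in $\{0,\pm1\}$.

For small $|y|$ we have $\rem y=y$ and $f(y)=Sy$. So the two orbits merge at once if $x$ is near $0$ or $\infty$. Every cusp is eventually mapped to $0$ or $\infty$ by $\Phi$. Thus Serret's theorem holds at the cusps.

Now let $\cL_s\varphi=\varphi$. Extend $\varphi$ by zero, and put
\begin{equation}\label{slow}
\psi(y)=\sum_{n\geq0}(\varphi|S)(y\pm n\lambda)\qquad(\pm y>0),
\end{equation}
regularized as before. The Lipschitz condition gives $\psi\in\cB(X)$. We have
\begin{equation}\label{back}
\sum_{|y|<\lambda,\ \rem y=x}\psi(y)=\cL_s\varphi(x)=\varphi(x).
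\end{equation}
Hence $L_{f,s}\psi(y)=\psi(y\pm\lambda)+(\varphi|S)(y)=\psi(y)$.

Conversely, given $\psi\in\ker(L_{f,s}-1)$, define $\varphi$ by the left side of \eqref{back}. It has bounded variation, and it is Lipschitz near $0^\pm$ by Lemma~\ref{lem-lip}. The difference of the two sides of \eqref{slow} is periodic on each half-line, so it vanishes by \eqref{per}. Thus $\cL_s\varphi=\varphi$, and the two kernels are in bijection.

The flux $c_{0,\infty}$ on $(0,\infty)$ is the fibre sum $\psi(x+\lambda)+x^{-2s}\psi(-1/x-\lambda)$. This is \eqref{explicit}, and the first part of Theorem~\ref{thm-cf} follows.

\subsection{Periodic rules}
Suppose that the rule is $\lambda$-periodic on $\R$. Then the next pivot depends only on the present pivot and on $\xi$. So each of the $q-2$ vertices of a polygon that are not on the exit points to one of its two neighbors. No two of them point to each other, as this would give a cycle of inversions. Hence exactly one side other than the exit has end points that are led to different ends of the exit.

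In other words, for each $x$ and $n$ there is at most one word $g$ of length $n$ with $W_g(x)\neq0$. For a live word, $W_g$ is not identically zero, and its jumps lie in a fixed set of $O(n)$ points. So there are only $O(n)$ live words of length $n$. Their cylinders cover $\Lambda$ and are exponentially small. Therefore $\delta_f=0$, which proves i).

\subsection{Nakada's rule}
Let $0<x<1$. The polygon has the vertices $0,1,\infty$, and the exit is $(0,1)$. The pivot $0$ stays in place. The pivot $\infty$ moves to $0$ if $x<\alpha$, and to $1$ if $x>\alpha$. The case $x>1$ is symmetric. So the weight of one step of $K_s$ is the indicator function of $(\alpha,1/\alpha)$, and all $W_g$ take values in $\{0,1\}$.

The set $\Lambda$ consists of the points whose $\Phi$-orbit stays in $(\alpha,1/\alpha)$. After identifying $x$ with $1/x$, the map $\Phi$ subtracts $1$ from the first partial quotient, or deletes it if it equals $1$. The orbit of an irrational number has the same infimum as its orbit under the Gauss map. Hence $\delta_f=\delta(\alpha)$. For $\alpha\geq c_F$ we are done by Theorem~\ref{thm-main}~ii).

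Let $\alpha<c_F$, so that $\delta=\delta(\alpha)>0$, and suppose that $D_f(\delta)\neq0$. In the angular coordinate, $s\mapsto(1-K_s)^{-1}1\in\BV^0$ is then holomorphic near $s=\delta$. For real $s>\delta$ it equals $\sum_gW_g(x)g'(x)^s$, by Lemma~\ref{lem-live}. This Dirichlet series has non-negative coefficients. By Landau's theorem it converges for some $s_1<\delta$, with a sum that is bounded in $x$.

Add the terms of length $n$ over $O(n)$ points $x$, one in each interval between the possible jumps. This shows that the sum of $\rho(g)^{s_1}$ over the live words of length $n$ is $O(n)$. By \eqref{dist} we get $\dim_H\Lambda\leq s_1$, a contradiction. So $D_f(\delta)=0$. If $\delta\neq\frac12$, Theorem~\ref{thm-K} and \eqref{exact} provide a non-zero eigenfunction with flux zero. This proves ii).\qed

\end{document}
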